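# Two-sided bounds for all Birman–Schwinger eigenvalues on $\mathbb Z^d$, and the exact range of the sparse-potential asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge3$. For every potential $V\ge0$ on $\mathbb Z^d$ we determine each Birman–Schwinger eigenvalue of $-\Delta-\alpha V$ up to a factor depending only on $d$. We deduce an explicit necessary and sufficient condition for the number of negative eigenvalues to be $O(\alpha^q)$, or $o(\alpha^q)$, which covers the whole range $q\ge d/2$. We also give necessary and sufficient conditions for the asymptotic formula that Rozenblum and Solomyak proved for sparse potentials.

## 1. Introduction

Throughout, $d\ge3$, $\gamma=d-2$, and $|x|$ is the maximum norm. Let $\mathcal F$ be the space of finitely supported real functions on $\mathbb Z^d$. For $V:\mathbb Z^d\to[0,\infty)$ put $V(A)=\sum_{x\in A}V(x)$ and
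$$|\nabla u(x)|^2=\sum_{i=1}^d(u(x+e_i)-u(x))^2,\qquad E[u]=\sum_x|\nabla u(x)|^2,\qquad b_V[u]=\sum_xV(x)u(x)^2 .$$
The Birman–Schwinger eigenvalues are
$$\lambda_j=\lambda_j(V)=\sup_{L\subset\mathcal F,\ \dim L=j}\ \min_{0\ne u\in L}\frac{b_V[u]}{E[u]}\in[0,\infty].\tag{1}$$
The negative index of the form $E-\alpha b_V$ is $N(\alpha)=\#\{j:\lambda_j>1/\alpha\}$. If $V\to0$ at infinity, this is the number of negative eigenvalues of $-\Delta-\alpha V$.

Let $G$ be the Green function of $-\Delta$ and let $g=G(0)$. We write $f_j^*$ for the non-increasing rearrangement of a family $|f|$.

### Known results

Rozenblum and Solomyak [RS1] proved the following.

* For $q<d/2$, $N(\alpha)=O(\alpha^q)$ if and only if $V\in\ell_{q,\infty}$. For $q\ge d/2$ they give sufficient conditions.
* If the support of $V$ is *weakly sparse*, then $\lambda_j\asymp V_j^*$ for all $j$, with constants depending on the support (Theorem 6.4).
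* If the support is *sparse*, $V\to0$ and $V^*_{j+1}/V_j^*\to1$, then
$$\lambda_j\sim gV_j^*.\tag{2}$$
This is their Theorem 6.6. The factor $g$, their $\mu^2$, comes out of their proof but is omitted in the printed statement.

A set $Y$ is sparse if the functions $g^{-1/2}G(\cdot-y)$, $y\in Y$, are the image of an orthonormal system for $E$ under an invertible operator $I-T$ with $T$ compact. It is weakly sparse if $T$ is only required to be bounded.

Sparse potentials were extended to graphs in [RS2]. Bach, de Siqueira Pedra and Lakaev [BPL] proved semiclassical bounds and constructed potentials with any prescribed growth of $N$. Korotyaev and Sloushch [KSl] found asymptotics for potentials with power-like behaviour at infinity.

For arbitrary potentials, two kinds of two-sided bounds are known, and both have a loss.

* On $\mathbb R^d$, Fefferman and Phong [F] and Kerman and Sawyer [KS] estimate the number of eigenvalues by counting cubes; see [NR] for recent results at negative energies. The upper bounds have a constant factor in front of the count, so they control $\lambda_{Cj}$ rather than $\lambda_j$. On the lattice the ratio $\lambda_j/\lambda_{Cj}$ can be arbitrarily large.
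* On weighted graphs, Hua, Münch and Wang [HMW], building on [M, LOT], proved $\frac12\Gamma_j\le\lambda_j\le Cj^6\Gamma_j$ for the isocapacitary constants $\Gamma_j$ defined below. On general graphs an unbounded factor is unavoidable [LOT]. For the related higher-order Cheeger inequality, the sharp logarithmic factor was recently obtained by Li [Li].

### New results

The first theorem has neither loss. It also allows an arbitrary repulsive potential $W\ge0$, so it covers sign-changing potentials and all negative energy levels.

Put $E_W=E+b_W$, and define $\lambda_j(V,W)$ by (1) with $E_W$ in place of $E$. For finite sets $\emptyset\neq A\subset U$ let
$$\operatorname{cap}_W(A,U)=\min\{E_W[u]:\ u=1\text{ on }A,\ u=0\text{ off }U\}.$$
Define
$$\Gamma_j(V,W)=\sup\ \min_{1\le i\le j}\frac{V(A_i)}{\operatorname{cap}_W(A_i,U_i)},$$
where the supremum is over $j$ such pairs with $U_1,\dots,U_j$ disjoint.

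**Theorem 1.** *There is $C=C(d)$ such that for all $V,W\ge0$ and all $j\ge1$,*
$$\tfrac12\,\Gamma_j(V,W)\le\lambda_j(V,W)\le C\,\Gamma_j(V,W).$$

The new part is the upper bound. It extends the termwise estimate of [RS1] from weakly sparse potentials to all potentials.

The next theorem involves no capacities. Let $Q$ run over the dyadic cubes $2^k(m+[0,1)^d)\cap\mathbb Z^d$, with $k\ge0$, $m\in\mathbb Z^d$ and side $\ell(Q)=2^k$. Put
$$a_Q=a_Q(V)=\frac{V(Q)}{\ell(Q)^{d-2}}.$$
For a fixed exponent $q$ and a family $f$, write
$$[f]=\limsup_{j\to\infty}j^{1/q}f_j^*=\Big(\limsup_{s\to0}s^q\,\#\{|f|>s\}\Big)^{1/q}.$$

**Theorem 2.** *For all $V\ge0$, $1<p<\infty$, $\alpha>0$ and $n\geq 1$,*
$$N(\alpha)\le C(d,p)\sum_Q\min\{\alpha a_Q,(\alpha a_Q)^p\},\tag{3}$$
$$\sum_{j\le n}a_j^*\le C(d)\sum_{j\le n}\lambda_j.\tag{4}$$
*Consequently, for $1<q<\infty$ and with constants depending only on $d$ and $q$,*
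$$\|\lambda\|_{\ell_q}\asymp\|a\|_{\ell_q},\qquad\|\lambda\|_{\ell_{q,\infty}}\asymp\|a\|_{\ell_{q,\infty}},\qquad[\lambda]\asymp[a].$$
*In particular, $N(\alpha)=O(\alpha^q)$ if and only if $\#\{Q:\alpha V(Q)>\ell(Q)^{d-2}\}=O(\alpha^q)$. The same holds with $o$ in place of $O$.*

Since [RS1] covers $q<d/2$, power bounds are now characterized for every $q>0$.

We turn to the asymptotics (2). Let $3Q$ be the cube concentric with $Q$ of side $3\ell(Q)$. Discard the largest value of $V$ in it:
$$a_Q^\circ=\frac{V(3Q)-\max_{3Q}V}{\ell(Q)^{d-2}}.$$

**Theorem 3.** *Let $V_j^*\sim\Lambda j^{-1/q}$, where $\Lambda>0$, $0<q<\infty$ and $q\ne1$. Then*
$$\lambda_j\sim gV_j^*\quad\Longleftrightarrow\quad(a^\circ)_j^*=o(V_j^*).$$
*For $q=1$ this equivalence is false.*

The condition holds for many potentials that are not even weakly sparse; see the example in Section 5. Finally, we remove the regularity hypothesis from [RS1, Theorem 6.6] and prove a converse.

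**Theorem 4.** *An infinite set $Y$ is sparse if and only if (2) holds for every $V\ge0$ that tends to zero and has infinite support contained in $Y$.*

To my knowledge these four statements are new. I make no attempt to optimize the constants.

## 2. Standard facts

**(F1) Hardy's inequality** [RS1]. For $u\in\mathcal F$ and $y\in\mathbb Z^d$, $\sum_x(1+|x-y|)^{-2}u(x)^2\le CE[u]$.

**(F2) Poincaré's inequality.** If $u_Q$ is the mean of $u$ on a cube $Q$, then $\sum_Q|u-u_Q|^r\le C\ell(Q)^r\sum_Q|\nabla u|^r$ for $r=1,2$.

**(F3) Shifted grids** (see [HLP]). For $t\in\{0,\frac13,\frac23\}^d$, the cubes $2^k(m+(-1)^kt+[0,1)^d)\cap\mathbb Z^d$, $k\ge0$, form a nested dyadic grid. Any two points $x,y$ lie in a cube of one of these grids with side at most $C(1+|x-y|)$. The maximal operator of each grid is bounded on $\ell_2$.

**(F4) The Green function** [RS1, LL]. We have $G(x)\asymp(1+|x|)^{-\gamma}$. Since $0\le-\Delta\le4d$, also $G\ge(4d)^{-1}I$ as a quadratic form. In the completion $\mathcal H$ of $(\mathcal F,E)$ we have $E(u,G(\cdot-y))=u(y)$.

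The map $J:\mathcal H\to\ell_2$, $Ju=V^{1/2}u$, is compact if and only if $\lambda_j\to0$. This is also equivalent to compactness of the matrix
$$K(x,y)=V(x)^{1/2}G(x-y)V(y)^{1/2}.$$
In that case $K=JJ^*$, and its decreasingly ordered eigenvalues are the $\lambda_j$.

**(F5) The functional $[\cdot]$** [BS, §11.6]. For a compact operator, $[\cdot]$ is applied to its singular values. For both families and operators, $[S+T]\le C_q([S]+[T])$. Adding a term $T$ with $[T]=0$ changes neither the upper nor the lower limit of $j^{1/q}s_j$. For $q>1$, $[f]$ is equivalent to the seminorm $\limsup_n n^{1/q-1}\sum_{j\le n}f_j^*$.

## 3. Proof of Theorem 1

Constants in this section depend only on $d$. For a finite set $X\subset\mathbb Z^d$ put
$$\rho(x)=1+\operatorname{dist}(x,X),\qquad H_X[u]=\sum_x\rho(x)^{-2}u(x)^2,$$
with $H_\emptyset=0$. By (F1),
$$H_X[u]\le C|X|\,E[u].\tag{5}$$
The factor $|X|$ can be removed by imposing $O(|X|)$ linear conditions. The counting of branching cubes below is in the spirit of [F].

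**Lemma 5.** *There is a subspace of $\mathcal F$ of codimension at most $C|X|$ on which $H_X\le CE$.*

*Proof.* Fix one of the grids in (F3), and let $\mathcal T$ be the family of its cubes that meet $X$. Put $w(x)=\ell(Q)^{-2}$, where $Q$ is the smallest cube of $\mathcal T$ containing $x$, and $w(x)=0$ if there is none. By (F3), $\rho^{-2}$ is at most a constant times the sum of the $3^d$ weights $w$. So it suffices to treat one of them.

Call a cube of $\mathcal T$ *simple* if exactly one of its children is in $\mathcal T$, and *branching* if at least two are. The remaining cubes of $\mathcal T$ are the points of $X$. There are at most $|X|$ branching cubes. Impose the conditions
$$u=0\text{ on }X,\qquad u_R=0\text{ for every child }R\text{ of a branching cube}.$$

Let $\mathcal R$ consist of the cubes that are not in $\mathcal T$ but whose parent is. These cubes are disjoint, and (F2) gives
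$$\sum_x w(x)u(x)^2\le CE[u]+\sum_{R\in\mathcal R}\ell(R)^\gamma u_R^2.\tag{6}$$
Only those $R$ with a simple parent $Q$ contribute to the last sum.

For a simple $Q$, let $Q=Q_0\subset Q_1\subset\cdots$ be its successive ancestors, continued as long as they are simple. If the chain ends at $Q_m$, then $u_{Q_m}=0$. If it is infinite, then $u_{Q_k}\to0$ because $u\in\mathcal F$.

Put $y_Q=|Q|^{1/2}(|\nabla u|)_Q$. By (F2) with $r=1$, the means of $u$ on a cube $Q$ and on any of its children differ by at most $C\ell(Q)^{-\gamma/2}y_Q$. Telescoping gives, for each child $R$ of a simple cube $Q$,
$$\ell(R)^{\gamma/2}|u_R|\le C\sum_k2^{-k\gamma/2}y_{Q_k}.$$
For fixed $k$ the map $Q\mapsto Q_k$ is injective where it is defined, since a simple cube has only one child in $\mathcal T$. By Minkowski's inequality, the last sum in (6) is at most $C\sum_{Q\text{ simple}}y_Q^2$.

For simple $Q$, let $Q'$ be $Q$ with its child from $\mathcal T$ removed. The sets $Q'$ are disjoint and $|Q'|\ge|Q|/2$. Hence, with $\mathcal M$ the maximal operator of the grid,
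$$\sum_{Q\text{ simple}}y_Q^2\le2\big\|\mathcal M|\nabla u|\big\|_2^2\le CE[u].\qquad\square$$

For $\Omega\subset\mathbb Z^d$, let $\mathcal F(\Omega)$ consist of the functions in $\mathcal F$ supported in $\Omega$. Define:

* $h(\Omega)=\sup\{b_V[u]/E_W[u]:0\ne u\in\mathcal F(\Omega)\}$, with $h(\emptyset)=0$;
* $\pi(s,\Omega)$, the supremum of the number of disjoint sets $U\subset\Omega$ with $h(U)>s$;
* $n(s,\Omega)$, the supremum of the dimensions of subspaces of $\mathcal F(\Omega)$ on which $b_V-sE_W$ is positive definite.

**Lemma 6.** *There is $C_1=C_1(d)\ge1$ with the following property. If $s>0$, $\pi(s,\Omega)<\infty$ and $h(\{x\})\le s$ for all $x\in\Omega$, then*
$$h(\Omega)\le C_1s\,(1+\pi(s,\Omega)),\tag{7}$$
$$n(C_1s,\Omega)\le C_1\pi(s,\Omega).\tag{8}$$

*Proof.* By (5) and Lemma 5, it suffices to find $X$ with $|X|\le\pi(s,\Omega)$ and
$$b_V[u]\le Cs\,(E_W[u]+H_X[u]),\qquad u\in\mathcal F(\Omega).\tag{9}$$

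Call a ball $B=\{x:|x-z|\le r\}$, with $z\in\mathbb Z^d$ and integer $r\ge0$, *bad* if $h(B\cap\Omega)>s$. By hypothesis, bad balls have $r\ge1$. If there are none, (9) holds with $X=\emptyset$.

Otherwise, repeatedly choose a bad ball of least radius among those disjoint from the balls already chosen. The process stops after at most $\pi(s,\Omega)$ steps. Let $X$ be the set of chosen centres.

A bad ball with centre $z$ and radius $r$ meets some chosen ball, and the first one it meets has radius at most $r$. Thus $\rho(z)\le1+2r\le3r$. It follows that for every $z\in\mathbb Z^d$ the support of
$$\chi_z(x)=\big(1-4|x-z|/\rho(z)\big)_+$$
is a ball that is not bad. Therefore
$$\sum_z\rho(z)^{-d}\,b_V[\chi_zu]\le s\sum_z\rho(z)^{-d}\,E_W[\chi_zu].\tag{10}$$

The function $\rho$ is $1$-Lipschitz and at least $1$. If $|z-x|\le\rho(x)/9$, then $\rho(z)\asymp\rho(x)$ and $\chi_z(x)\ge\frac12$. There are at least $c\rho(x)^d$ such $z$. So the left side of (10) is at least $c\,b_V[u]$.

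If $\chi_z$ is nonzero at $x$ or at a neighbour of $x$, then $\rho(z)\asymp\rho(x)$ and $|z-x|\le C\rho(x)$. So the sum of $\rho(z)^{-d}$ over these $z$ is bounded. For neighbours $x,y$,
$$\big(\chi_z(y)u(y)-\chi_z(x)u(x)\big)^2\le2(u(y)-u(x))^2+32\rho(z)^{-2}u(x)^2 .$$
Also $W\chi_z^2u^2\le Wu^2$. So the right side of (10) is at most $Cs(E_W[u]+H_X[u])$. This proves (9). $\square$

**The upper bound.** The idea is to count the sites where $V$ is large exactly. On the remaining sites, (7) lets us split sets, and this pays for the factor $C_1$ in (8).

Suppose $\pi(s,\mathbb Z^d)<\infty$. Put $S=\{x:h(\{x\})>s\}$ and $\Omega=\mathbb Z^d\setminus S$. Then
$$|S|+\pi(s,\Omega)\le\pi(s,\mathbb Z^d).$$
Let $t=C_1(1+C_1)s$. If $U\subset\Omega$ and $h(U)>t$, then (7), applied to $U$, gives $\pi(s,U)>C_1$. Hence $C_1\pi(t,\Omega)\le\pi(s,\Omega)$.

Vanishing on $S$ imposes $|S|$ linear conditions. So (8) at level $t$ gives
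$$n(C_1t,\mathbb Z^d)\le|S|+n(C_1t,\Omega)\le|S|+C_1\pi(t,\Omega)\le\pi(s,\mathbb Z^d).$$
The resulting inequality is trivial if $\pi(s,\mathbb Z^d)=\infty$. Thus, whenever $\lambda_j(V,W)>C_1^2(1+C_1)s$, there are $j$ disjointly supported functions $u\in\mathcal F$ with $b_V[u]>sE_W[u]$.

We apply Maz'ya's truncation argument [M] to each such $u$. Let $U=\operatorname{supp}u$, and for $k\in\mathbb Z$ put
$$A_k=\{|u|\ge2^k\},\qquad u_k=\min\{(|u|-2^{k-1})_+,2^{k-1}\}.$$
Then $\sum_kE_W[u_k]\le E_W[u]$, and $\operatorname{cap}_W(A_k,U)\le4^{1-k}E_W[u_k]$ whenever $A_k\neq\emptyset$. Therefore
$$b_V[u]\le\sum_k4^{k+1}V(A_k)\le16\,E_W[u]\max_{\emptyset\neq A\subset U}\frac{V(A)}{\operatorname{cap}_W(A,U)}.$$
Hence $\Gamma_j\ge s/16$. This proves $\lambda_j\le16C_1^2(1+C_1)\Gamma_j$.

**The lower bound.** Let $u_i$ be the minimizers for $\operatorname{cap}_W(A_i,U_i)$. Each edge meets at most two of the sets $U_i$. So $E_W[\sum c_iu_i]\le2\sum c_i^2E_W[u_i]$, while $b_V[\sum c_iu_i]\ge\sum c_i^2V(A_i)$. Hence $\lambda_j\ge\Gamma_j/2$. $\blacksquare$

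**Remark.** Counting disjoint cubes with large $a_Q$ does not give termwise bounds. Let $Q$ be a dyadic cube of side $\ell$. Put $V=1/\ell$ on one face of $Q$, $V=1$ at the $n=\ell^{d-1}$ sites just outside that face, and $V=0$ elsewhere. Then $n+1$ disjoint dyadic cubes have $a=1$. But $b_V[u]\le E[u]/\ell$ whenever $u$ vanishes at those $n$ sites, so $\lambda_{n+1}\le1/\ell$.

## 4. Proof of Theorem 2

From now on $W=0$. Criteria in terms of dyadic averages, and the use of almost orthogonal test functions, go back to Luecking [Lu] and to Rochberg and Semmes [RoS] in other settings.

**Lemma 7.** *For $1<p<\infty$, $\ V(A)/\operatorname{cap}_0(A,U)\le C(d,p)\,\|a(V1_A)\|_{\ell_p}$.*

*Proof.* Put $\mu=V1_A$ and $M=V(A)$. By homogeneity assume $\|a(\mu)\|_{\ell_p}=1$. In particular $\mu(Q)\le\ell(Q)^\gamma$ for all $Q$.

If $u=1$ on $A$, then $M=E(u,G\mu)$, so $M^2\le E[u]\langle G\mu,\mu\rangle$. It therefore suffices to prove $\langle G\mu,\mu\rangle\le CM$.

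By (F4), $G(x-y)\le C\sum_Q\ell(Q)^{-\gamma}1_Q(x)1_{3Q}(y)$. Cauchy–Schwarz within each generation of cubes gives
$$\langle G\mu,\mu\rangle\le C\sum_Q\ell(Q)^{-\gamma}\mu(Q)^2=C\sum_Qa_Q(\mu)\,\mu(Q).$$
The cubes of side $\ell$ contribute at most $M^2\ell^{-\gamma}$ to the last sum. By Hölder's inequality they also contribute at most
$$\Big(\sum_{\ell(Q)=\ell}\mu(Q)^{p'}\Big)^{1/p'}\le\ell^{\gamma/p}M^{1/p'}.$$
The smaller of the two bounds is $M\min\{\tau^{-1},\tau^{1/p}\}$, where $\tau=\ell^\gamma/M$. Its sum over dyadic $\ell$ is at most $C(d,p)M$. $\square$

**Proof of (3).** Put $\Phi(t)=\min\{t,t^p\}$, and suppose $N(\alpha)\ge j$. By Theorem 1 and Lemma 7 there are disjoint sets $A_1,\dots,A_j$ with $\|\alpha a(V1_{A_i})\|_{\ell_p}\ge c$. Hence
$$\sum_Q\Phi\big(\alpha a_Q(V1_{A_i})\big)\ge\min\{1,c^p\}\qquad(1\le i\le j).$$
The function $\Phi$ is increasing, and it is superadditive because $\Phi(t)/t$ is non-decreasing. Also $\sum_ia_Q(V1_{A_i})\le a_Q(V)$. Summing over $i$ proves (3).

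For the other direction, fix $\eta\in C_c^\infty(\mathbb R^d)$ with $\eta=1$ on $[-1,2]^d$. For $Q=\ell(m+[0,1)^d)\cap\mathbb Z^d$ put $\psi_Q(x)=\ell^{-\gamma/2}\eta(x/\ell-m)$. Then $\psi_Q=\ell^{-\gamma/2}$ on $3Q$.

**Lemma 8.** *Let $b$ be a non-negative quadratic form on $\mathcal F$, with max–min values $\beta_j$ defined as in (1). For any $n$ distinct dyadic cubes, $\sum_Qb[\psi_Q]\le C(d)\sum_{j\le n}\beta_j$.*

*Proof.* Given finitely many coefficients $c_Q$, put $v_k=\sum_{\ell(Q)=2^k}c_Q\psi_Q$ and $\sigma_k^2=\sum_{\ell(Q)=2^k}c_Q^2$. Bounded overlap and the smoothness of $\eta$ give
$$\|v_k\|_2\le C2^k\sigma_k,\qquad\|\Delta v_k\|_2\le C2^{-k}\sigma_k.$$
So $|E(v_k,v_m)|=|\langle v_k,\Delta v_m\rangle|\le C2^{k-m}\sigma_k\sigma_m$ for $k\le m$. Summing, $E[\sum c_Q\psi_Q]\le C\sum c_Q^2$.

By the max–min principle, the $j$-th eigenvalue of the $n\times n$ matrix $b(\psi_Q,\psi_R)$ is at most $C\beta_j$. Take the trace. $\square$

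Since $b_V[\psi_Q]\ge a_Q$, this proves (4).

**The equivalences.** Let $q>1$. The three bounds of $a$ by $\lambda$ follow from (4), using Hardy's inequality for sequences in the case of $\ell_q$.

For the reverse bounds take $p>q$ and rewrite (3) as
$$\#\{j:\lambda_j>s\}\le C\int_0^\infty\#\{Q:a_Q>s\tau\}\,\Phi'(\tau)\,d\tau .$$
Here $\int_0^\infty\tau^{-q}\Phi'(\tau)\,d\tau<\infty$. Integrating against $s^{q-1}ds$ gives the $\ell_q$ bound. Multiplying by $s^q$ and taking the supremum gives the $\ell_{q,\infty}$ bound. If $[a]<\infty$, then $a\in\ell_{q,\infty}$, and the reverse Fatou lemma gives $[\lambda]\le C[a]$. $\blacksquare$

## 5. Proof of Theorem 3

Constants may now depend on $d$, $q$ and $V$. Put $\nu(s)=\#\{V>s\}$, so that $\nu(s)\le Cs^{-q}$ for all $s>0$. Let $D=gV$ be the diagonal of $K$. Superscripts $\ge R$ and $<R$ restrict a family to cubes with those side lengths. Consider the following conditions.

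* **(D)** $K$ is compact and $[K-D]=0$.
* **(I)** For each $z\ne0$, $\#\{x:V(x)>s,\ V(x+z)>s\}=o(s^{-q})$. Equivalently, $[\min(V,V(\cdot+z))]=0$.
* **(II)** $[a^{\ge R}]\to0$ as $R\to\infty$.

We prove
$$(2)\iff\text{(D)}\iff\text{(I) and (II)}\iff[a^\circ]=0 .$$

### Step 1. (2) is equivalent to (D)

By (F5), (D) implies (2). The converse uses a form of Klein's trace inequality.

Assume (2). Then $K$ is compact, and with $d_j=gV_j^*$ we have $\lambda_j-d_j=o(j^{-1/q})$. Fix $M>1$ and put
$$\varphi(t)=\min\{(t-s)_+,Ms\},\qquad f(t)=\int_0^t\varphi .$$
Since $0\le\varphi'\le1$,
$$f(t)-f(r)-\varphi(r)(t-r)\ge\tfrac12(\varphi(t)-\varphi(r))^2 .$$
Take $r=D(x)$ and integrate in $t$ against the spectral measure of $K$ at the vector $\delta_x$. The linear term vanishes because $K(x,x)=D(x)$. Summing over $x$ gives
$$\|\varphi(K)-\varphi(D)\|_{HS}^2\le2\sum_j\big(f(\lambda_j)-f(d_j)\big).\tag{11}$$

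The right side is $o(s^{2-q})$ as $s\to0$:

* If $q>1$, only indices $j\le Cs^{-q}$ contribute, and each term is at most $Ms|\lambda_j-d_j|$.
* If $q<1$, then $\sum\lambda_j=\operatorname{tr}K=\sum d_j<\infty$, so we may replace $f(t)$ by $f(t)-Mst$. This function is $Ms$-Lipschitz and is constant for $t\ge(M+1)s$. So only indices $j\ge c_Ms^{-q}$ contribute.

In both cases the sum of $|\lambda_j-d_j|$ over the contributing indices is $o(s^{1-q})$.

Now $t=\varphi(t)+\min(t,s)+(t-(M+1)s)_+$. So $K-D$ is the sum of $\varphi(K)-\varphi(D)$, an operator of norm at most $s$, and an operator of rank at most $C(Ms)^{-q}$. By (11), $K-D$ has at most $o(s^{-q})+C(Ms)^{-q}$ singular values above $2s$. Since $M$ is arbitrary, (D) follows.

### Step 2. (D) implies (I)

Fix $z\ne0$ and $M>1$. Let $T$ be the compression of $K-D$ to the finite set $S=\{s<V\le Ms\}$. Then $\operatorname{tr}T=0$, and $T\ge-gMs$ because $K\ge0$.

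For each $\varepsilon>0$, (D) shows that $T$ has $o(s^{-q})$ eigenvalues below $-\varepsilon s$. So its trace norm satisfies
$$\|T\|_1=2\operatorname{tr}T_-\le2\varepsilon s\,\nu(s)+o(s^{1-q}).$$
Hence $\|T\|_1=o(s^{1-q})$.

The sum of the entries $T(x,x+z)$ is the trace of $T$ times a contraction, so it is at most $\|T\|_1$. Each $x$ with $x,x+z\in S$ contributes at least $sG(z)$ to this sum. So there are $o(s^{-q})$ such $x$.

The other points counted in (I) number at most $2\nu(Ms)\le CM^{-q}s^{-q}$. Since $M$ is arbitrary, (I) follows.

### Step 3. Under (I), (D) is equivalent to (II)

Let $L=I+\Delta/(4d)$, so that $0\le L\le I$. The operator $L^n$ is convolution with a probability distribution $p_n$ supported in $\{|z|\le n\}$. It is a self-adjoint contraction on $\mathcal H$. Put
$$G_n=L^{2n}G,\qquad g_n=G_n(0),\qquad K_n=V^{1/2}G_nV^{1/2}.$$
Dominated convergence in the Fourier integrals gives $g_n\to0$ and $\|p_n\|_\infty\to0$. If $K$ is compact, then $K_n=(JL^n)(JL^n)^*$, and its eigenvalues are the max–min values of the form $b_V[L^nu]$.

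The kernel $G-G_n=(4d)^{-1}\sum_{k<2n}p_k$ has finite support. Thus
$$K-D=K_n-g_nV+T_n,$$
where $T_n$ is a finite linear combination of shifts with weights $\sqrt{V(x)V(x+z)}$, $z\ne0$. For every $M>1$ we have $\sqrt{tt'}\le M\min(t,t')+(t+t')/M$. So (I) gives $[T_n]=0$. Also $[g_nV]=g_n\Lambda\to0$. Therefore, under (I),
$$\text{(D)}\iff K\text{ is compact and }[K_n]\to0.\tag{12}$$

**The case $q<1$.** We show that both (II) and the right side of (12) always hold. Here $K$ is of trace class, and $\sum_{V\le t}V\le Ct^{1-q}$.

In each generation, the number of cubes with $V(Q)>t$ is at most $\nu(t)+t^{-1}\sum_{V\le t}V\le Ct^{-q}$. Taking $t=s\ell^\gamma$ and summing over dyadic $\ell\ge R$ gives $[a^{\ge R}]\le CR^{-\gamma}$.

Next, compress $K_n$ to $\{V\le t\}$ and use the trace. This shows that $K_n$ has at most $\nu(t)+s^{-1}g_n\sum_{V\le t}V$ eigenvalues above $s$. Taking $t=s/g_n$ gives $[K_n]\le Cg_n$.

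**The case $q>1$.** If $\ell(Q)\ge n$, then $L^n\psi_Q=\ell(Q)^{-\gamma/2}$ on $Q$, so $b_V[L^n\psi_Q]\ge a_Q$. For compact $K$, Lemma 8 then gives $[a^{\ge n}]\le C[K_n]$. By (12), (D) implies (II).

Conversely, assume (II). For any potential $V'$,
$$[a^{<R}(V')]\le C_R[V'],$$
since a cube of side less than $R$ with $a_Q(V')>s$ contains a point where $V'>sR^{-d}$. Hence $[a]<\infty$, and $K$ is compact by Theorem 2.

Put $V_n=p_n*V$. Jensen's inequality gives $b_V[L^nu]\le b_{V_n}[u]$. By Theorem 2,
$$[K_n]\le C[a(V_n)]\le C[a^{\ge R}(V_n)]+C_R[V_n].\tag{13}$$

A translate of a dyadic cube is covered by $2^d$ dyadic cubes of the same size. So for each $z$, the family $a^{\ge R}(V(\cdot-z))$ is dominated by a sum of $2^d$ rearrangements of $a^{\ge R}(V)$. Averaging over $z$ with the seminorm in (F5) gives
$$[a^{\ge R}(V_n)]\le C[a^{\ge R}(V)]\quad\text{uniformly in }n.$$

To estimate $[V_n]$, separate the largest of the values $V(x-z)$, $|z|\le n$:
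$$V_n(x)\le\max_zp_n(z)V(x-z)+\sum_{\substack{z\ne z'\\|z|,|z'|\le n}}\min\{V(x-z),V(x-z')\}.$$
By (I), the last sum has $[\cdot]=0$. The maximum exceeds $s$ at no more than $\sum_z\nu(s/p_n(z))$ points. Hence
$$[V_n]^q\le C\sum_zp_n(z)^q\le C\|p_n\|_\infty^{q-1}\to0 .$$
Let $n\to\infty$ and then $R\to\infty$ in (13). We get $[K_n]\to0$, and (D) follows from (12).

### Step 4. (I) and (II) together are equivalent to $[a^\circ]=0$

Assume (I) and (II). If $\ell(Q)<R$ and $a_Q^\circ>s$, then $3Q$ contains two distinct points where $V>s(3R)^{-d}$. By (I), there are $o(s^{-q})$ such cubes for each fixed $R$. Moreover, $a_Q^\circ$ is at most the sum of $a_{Q'}$ over the $3^d$ dyadic cubes $Q'$ forming $3Q$. Hence $[a^\circ]\le C[a^{\ge R}]$ for every $R$, and so $[a^\circ]=0$.

Conversely, assume $[a^\circ]=0$. Given $z\ne0$, fix a dyadic $\ell\ge|z|$. If $x\in Q$ and $\ell(Q)=\ell$, then $\min\{V(x),V(x+z)\}\le\ell^\gamma a_Q^\circ$. This gives (I).

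Next, $a_Q\le a_Q^\circ+m_Q$, where $m_Q=\ell(Q)^{-\gamma}\max_{3Q}V$. At most $3^d\nu(s\ell^\gamma)$ cubes of side $\ell$ have $m_Q>s$. So $[a^{\ge R}]\le[m^{\ge R}]\le CR^{-\gamma}$, which gives (II).

This proves the equivalence for $q\ne1$.

### Step 5. Failure for $q=1$

Put $V=1/k$ at the two points $2^ke_2$ and $2^ke_2+e_1$ for each $k\ge1$, and $V=0$ elsewhere. Then $V_j^*\sim2/j$. Condition (I) fails. Step 4 is valid for every $q$, so $[a^\circ]\ne0$.

The entries of $G$ linking different pairs form a Hilbert–Schmidt matrix. So, up to an operator with $[\cdot]=0$, $K$ is a direct sum of $2\times2$ blocks with positive eigenvalues $(g\pm G(e_1))/k$. Hence $N(\alpha)\sim2g\alpha$, and (2) holds. $\blacksquare$

### An example beyond sparseness

Fix $\kappa>0$ and $q\ne1$ with $\sigma:=d/q+\gamma\kappa>2$. Let $\|\cdot\|$ be the Euclidean norm. For all sufficiently large $m\in\mathbb Z^d$, let $y(m)$ be the coordinatewise integer part of $\|m\|^\kappa m$. Then
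$$|y(m)-y(m')|\asymp|m-m'|\,(|m|+|m'|)^\kappa .$$
Put $V(y(m))=\|m\|^{-d/q}$, and $V=0$ off the set $Y$ of these points. Then $V_j^*\sim\Lambda j^{-1/q}$ for some $\Lambda>0$. We check that (2) holds.

Consider first the cubes with $\operatorname{dist}(0,Q)\ge10\ell(Q)$. Group them by $\operatorname{dist}(0,Q)\asymp r^{1+\kappa}$, with $r$ dyadic, and write $\ell(Q)=tr^\kappa$. Then $a_Q^\circ=0$ unless $c\le t\le Cr$. For given $r$ and $t$ there are $O((r/t)^d)$ cubes, and each has $a_Q^\circ\le Ct^2r^{-\sigma}$.

The remaining cubes number $O(1)$ in each generation. Writing their side as $\ell=r^{1+\kappa}$, they satisfy $a_Q^\circ\le C(r^{2-\sigma}+\ell^{-\gamma}\log2r)$.

Thus $a^\circ\in\ell_p$ for $d/\sigma<p<q$, and Theorem 3 gives (2).

At the critical exponent $q=d/2$, every $\kappa>0$ is allowed, and $N(\alpha)\sim(g\Lambda\alpha)^{d/2}$. If $\gamma\kappa<2$, the set $Y$ is not even weakly sparse. Indeed, the dyadic cube of side $r^{1+\kappa}$ with corner $0$ has $a_Q(1_Y)\asymp r^{2-\gamma\kappa}\to\infty$. So $\lambda_1(1_Y)=\infty$ by (4), which [RS1, Theorem 6.3] excludes for weakly sparse sets.

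## 6. Proof of Theorem 4

Let $G_Y=(G(x-y))_{x,y\in Y}$ and $S=G_Y-gI$. First note that $Y$ is sparse if and only if $S$ is compact on $\ell_2(Y)$. Necessity holds because $G_Y/g$ is the Gram matrix of the normalized Green functions. For sufficiency, take the polar decomposition of the map $\delta_y\mapsto g^{-1/2}G(\cdot-y)$. Its modulus $(G_Y/g)^{1/2}$ is the identity plus a compact operator, and it is invertible by (F4).

**Suppose $S$ is compact.** We may assume $Y=\operatorname{supp}V=\{y_j\}$, with $V(y_j)=V_j^*$. Let $P_m$ be the projection onto the first $m$ coordinates. The min–max principle gives
$$\lambda_j\le V_j^*\,\|(I-P_{j-1})G_Y(I-P_{j-1})\|=(g+o(1))V_j^*.$$
Given $0<\varepsilon<1/(8d)$, choose $m$ with $\|S-P_mSP_m\|\le\varepsilon$. By (F4),
$$G_Y\ge(8d)^{-1}P_m+(g-\varepsilon)(I-P_m).$$
Hence $\lambda_j\ge\min\{V_m^*/(8d),(g-\varepsilon)V_j^*\}$. For large $j$ this minimum equals $(g-\varepsilon)V_j^*$, which proves (2).

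**Suppose $S$ is not compact.** Then the norms of its compressions to $Y\cap\{|y|>R\}$ do not tend to zero. Otherwise all columns of $S$ would lie in $\ell_2$, because $G(\cdot-x)\asymp G(\cdot-y)$ for fixed $x,y$, and $S$ would be a norm limit of finite-rank operators.

The entries of $S$ are non-negative. So there are $\delta>0$ and unit vectors $f_k\in\ell_2(Y)$, with finite supports $F_k$ escaping to infinity, such that $\langle Gf_k,f_k\rangle\ge g+3\delta$. The unit vectors $u_k=Gf_k/E[Gf_k]^{1/2}$ tend weakly to zero in $\mathcal H$, since they are eventually orthogonal to each element of $\mathcal F$.

Let $V_0\ge0$ have support consisting of $m$ points of $Y$, and let $\mathcal L$ be the span of their Green functions. Let $v_k$ be the projection of $u_k$ onto $\mathcal L^\perp$. Then $v_k=0$ on $\operatorname{supp}V_0$, $E[v_k]\le1$, and $E[v_k]\to1$. Fix $k$ so large that $F_k$ is disjoint from $\operatorname{supp}V_0$ and
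$$\sum_{F_k}v_k^2\ge\langle v_k,f_k\rangle^2=E[Gf_k]\,E[v_k]^2\ge g+2\delta .$$

Put $V_1=V_0+t1_{F_k}$. For $w\in\mathcal L$, $c\in\mathbb R$ and $0<\varepsilon<1$,
$$b_{V_1}[w+cv_k]\ge b_{V_0}[w]-\frac t\varepsilon\sum_{F_k}w^2+t(1-\varepsilon)(g+2\delta)c^2 .$$
The form $b_{V_0}$ is positive definite on the $m$-dimensional space $\mathcal L$. Choosing first $\varepsilon$ and then $t$ small, we get $\lambda_{m+1}(V_1)\ge(g+\delta)t$. We also take $t$ less than half the least positive value of $V_0$.

Iterate this construction. The limit is a potential $V\to0$ with infinite support in $Y$. Since $\lambda_j$ is monotone in the potential, $\lambda_j(V)\ge(g+\delta)V_j^*$ for infinitely many $j$. So (2) fails. $\blacksquare$
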